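\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\mR}{\mathcal R}
\newcommand{\msE}{\mathscr E}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\rot}{\partial_{\mathrm{rot}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Def}{Def}

\title{Rigidity of Metal Artifacts in X-ray Computed Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metal artifacts in X-ray computed tomography (CT) arise because polychromatic data need not lie in the range of the Radon transform. We determine the metal shapes for which the data do lie in that range. Among convex bodies and $C^{1,1}$ regions without cavities, the disc is the only one. This holds for all parameter values in the model of Park, Choi and Seo, and for every polychromatic spectrum as long as each ray transmits at least the fraction $e^{-10}$ of the beam. Every other shape, including the smooth convex ones that produce no streaks, creates an artifact with unbounded support. It follows that, in that model, one scan of a known non-circular implant in arbitrary unknown tissue determines the hardening parameter and the artifact-free image. For a disc it does not. The main step differentiates a fan-beam identity at two contact points of the largest inscribed disc and shows that the resulting kernel is positive. We also show that homogeneity of the metal is essential: there are smooth non-radial densities whose data are consistent for every spectrum.
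\end{abstract}

\section{Introduction}

A CT scanner reconstructs a slice of the body as though its measurements were line integrals of a single function. In the presence of a dental filling or an orthopedic implant this can be far from true, and the image is spoiled by streaks and shading. The cause studied here is beam hardening: the X-ray beam contains photons of many energies, and metal absorbs them at very different rates.

The purpose of this paper is to decide when such measurements are nevertheless the line integrals of some object. Write $\theta=(\cos\varphi,\sin\varphi)$, and let $\mR f(\varphi,s)$ be the integral of $f$ over the line $x\cdot\theta=s$. We call a sinogram \emph{consistent} if it belongs to $\mR(\msE'(\R^2))$, where $\msE'(\R^2)$ denotes the compactly supported distributions. If the metal occupies a region $D$, Beer's law gives data of the form
\begin{equation}\label{model}
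P=\mR f+F(\mR\chi_D).
\end{equation}
Here $f$ is the energy-independent part of the attenuation and $F$ is a strictly concave function determined by the spectrum. Park, Choi and Seo \cite{PCS} derived \eqref{model} with
\begin{equation}\label{sinh}
F_\lambda(t)=-\ln\frac{\sinh\lambda t}{\lambda t}.
\end{equation}
They traced metal artifacts to the mismatch between $P$ and the range of $\mR$, and they formulated metal artifact reduction (MAR) as the search for consistent data close to $P$.

Their analysis concerns the singular part of the mismatch, which appears as streaks. A single smooth object with positive curvature produces no streaks, so singularities cannot tell us whether its data are consistent. The question also matters for reconstruction. Since $f$ is unknown, the only information about $F$ that survives in $P$ is the class of $F(\mR\chi_D)$ modulo the range of $\mR$.

We prove that, for metal regions without cavities,
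\[
P\ \text{is consistent}\quad\Longleftrightarrow\quad D\ \text{is a disc}.
\]
For non-convex or centrally symmetric regions, strict concavity of $F$ suffices. For the remaining regions we use a one-sided bound on the growth of $|F''|$. It always holds for \eqref{sinh}, and it holds for any spectrum when $P\le10$. (See Theorem \ref{th1} and Corollary \ref{cor1}.) We deduce that, for known $D$, the data determine both $\lambda$ and $f$ exactly when $D$ is not a disc, and that finitely many moments then determine $\lambda^2$ with Lipschitz stability. (See Theorem \ref{th2}.) One might expect that consistency always forces rotational symmetry, but this is false for objects of variable density. (See Theorem \ref{th3}.)

The streaks have been studied in detail since \cite{PCS}, for convex objects \cite{PUW}, non-convex objects \cite{WZ}, general spectra \cite{Kat} and cone-beam geometry \cite{WK}. The closest identification result is due to Wang \cite{Wang}, who recovers a polynomial $F$ from the streaks between two strictly convex objects when the tissue is smooth near those streaks. Consistency conditions are used to choose hardening corrections numerically in \cite{Abd,Bay,Tang}. The closest rigidity results concern functions with constant X-ray transform \cite{IP}, which corresponds to $F=\chi_{(0,\infty)}$, and sinograms that depend only on the distance to a supporting line \cite{DS}. They follow from low-order moment conditions. Our proof starts instead from the fan-beam formula for the Hilbert transform \cite{HSSW,Noo}, and the use of a touching comparison body is in the tradition of Alexandrov and Serrin \cite{Ser}. To our knowledge, the consistent metal shapes have not been determined before, even for quadratic $F$.

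\section{Mathematical Framework}

Let $f_E$ be the attenuation coefficient at energy $E$, and let the probability measure $\eta$ be the spectrum. We make two assumptions.
\begin{enumerate}
\item[A1.] The metal region $D$ is the closure of a nonempty bounded open set. Either $D$ is convex, or $D$ has $C^{1,1}$ boundary and connected complement. In the second case it may have several components.
\item[A2.] $f_E=f+\mu(E)\chi_D$, where $f\in\msE'(\R^2)$ does not depend on $E$, and $\mu$ is bounded, measurable and not $\eta$-almost everywhere constant.
\end{enumerate}
Put $\ell=\mR\chi_D$. Beer's law $P=-\ln\int e^{-\mR f_E}\,d\eta$ gives \eqref{model} with
\begin{equation}\label{F}
F(t)=-\ln\int e^{-\mu(E)t}\,d\eta(E).
\end{equation}
If $f$ is not a function, \eqref{model} is the definition of $P$. The model \eqref{sinh} is the case where $\mu$ is uniformly distributed on $[-\lambda,\lambda]$.

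The growth condition mentioned in the introduction is
\begin{equation}\tag{H}\label{H}
t^{-10}\,|F''(t)|\quad\text{is nonincreasing on }(0,\diam D].
\end{equation}
Let $\mu_*$ be the essential infimum of $\mu$.

\begin{proposition}\label{prop1}
The function \eqref{F} is real analytic, with $F(0)=0$ and $F''<0$. It satisfies \eqref{H} in each of the following cases.
\begin{enumerate}
\item[(a)] The distribution of $\mu$ has a density $p$ such that $p(u)/(u-\mu_*)^9$ is nonincreasing for $u>\mu_*$. This includes \eqref{sinh} for every $\lambda>0$.
\item[(b)] $F(t)-\mu_*t\le10$ at $t=\diam D$. This holds if $D$ is convex, $f$ is a bounded function, $f_E\ge0$ for all $E$, and $P\le10$ almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\langle\cdot\rangle_t$ be the average for the probability measure proportional to $e^{-\mu t}d\eta$. Then $F'(t)=\langle\mu\rangle_t$, and $v:=-F''=\langle(\mu-F')^2\rangle_t$ is positive. Moreover
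\[
v'=-\langle(\mu-F')^3\rangle_t\le(F'-\mu_*)\,v .
\]
So \eqref{H} follows if $t(F'(t)-\mu_*)\le10$ on $(0,\diam D]$.

In case (a), the tilted law of $\mu-\mu_*$ has density $u^9e^{-tu}$ times a nonincreasing function. Its mean is therefore at most $10/t$, the mean of the gamma law.

In case (b), concavity gives $t(F'(t)-\mu_*)\le F(t)-\mu_*t$, and the right side is nondecreasing. For the last assertion, $f+\mu_*\chi_D\ge0$ gives $P\ge F(\ell)-\mu_*\ell$, and the essential supremum of $\ell$ is $\diam D$ when $D$ is convex.
\end{proof}

We use two classical facts; see \cite[Chapter I]{Hel} and, for distributions, \cite[Section 10.4]{RK}.
\begin{itemize}
\item \emph{Support theorem.} If a continuous function decreases faster than every power of $|x|$ and has zero integral over each line that misses a compact convex set, then it vanishes outside that set.
\item \emph{Helgason--Ludwig theorem.} A compactly supported sinogram with $G(\varphi+\pi,-s)=G(\varphi,s)$ is consistent if and only if, for every $k\ge0$, the moment $M_kG=\int G(\cdot,s)s^k\,ds$ belongs to the space $\mathcal P_k$ of homogeneous polynomials of degree $k$ in $\theta$. If $G$ is also smooth, then $G=\mR g$ with $g\in C_0^\infty$.
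\end{itemize}

From now on $G=F(\ell)$. This is a bounded function, and $\varphi\mapsto G(\varphi,\cdot)$ is continuous into $L^1(\R)$. Filtered backprojection of $P$ produces the image $f_\CT=f+f_\MA$. The artifact $f_\MA$ is the tempered distribution defined by
\[
\widehat{f_\MA}(\sigma\theta)=\int G(\varphi,s)e^{-i\sigma s}\,ds .
\]

\begin{proposition}\label{prop2}
The following are equivalent: (i) $P$ is consistent; (ii) $G$ is consistent; (iii) $f_\MA$ is supported in $\conv D$; (iv) outside some disc, $f_\MA$ is a function which is $O(|x|^{-N})$ for every $N$. In that case $G=\mR f_\MA$.
\end{proposition}

\begin{proof}
Clearly (i) and (ii) are equivalent, and (iii) implies (iv). If $G=\mR g$, then $g=f_\MA$ by the Fourier slice theorem, so (ii) implies (iv).

Assume (iv). Let $\omega_\eps\ge0$ be a radial mollifier supported in $|x|\le\eps$, and put
\begin{equation}\label{moll}
g_\eps=f_\MA*\omega_\eps,\qquad G_\eps=G*_s\mR\omega_\eps .
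\end{equation}
Then $g_\eps$ is smooth and rapidly decreasing, and $\mR g_\eps=G_\eps$ pointwise. By the support theorem, $g_\eps$ is supported within distance $\eps$ of $\conv D$. Letting $\eps\to0$ gives (iii) and $G=\mR f_\MA$.
\end{proof}

\section{Main Results}

The main theorem uses only the concavity of $F$ and not the representation \eqref{F}.

\begin{theorem}\label{th1}
Let $D$ satisfy A1, and let $F\in C^2([0,\infty))$ with $F(0)=0$ and $F''<0$. If $D$ is convex and not centrally symmetric, assume \eqref{H}. Then $F(\mR\chi_D)$ is consistent if and only if $D$ is a disc.
\end{theorem}

Together with Propositions \ref{prop1} and \ref{prop2}, this gives the following statement about CT images.

\begin{corollary}\label{cor1}
Assume A1 and A2. If $D$ is convex and not centrally symmetric, assume also (a) or (b) of Proposition \ref{prop1}. If $D$ is a disc, then $f_\CT=f$ outside $D$. Otherwise no compactly supported object has sinogram $P$, and $f_\MA$ neither vanishes outside a bounded set nor decays faster than every power.
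\end{corollary}

The idea of the proof for convex $D$ is as follows. Consistent data determine the Hilbert transform of a projection from the fan of rays at any point of the line in question that lies outside the object or on its boundary. Using the two ends of a chord therefore gives an identity. Although the data are nonlinear in $\chi_D$, this identity is linear in $\chi_D$ (Lemma \ref{lem1}). If both ends lie on an inscribed disc $B$, we may rotate the chord about the center of $B$ and differentiate. The contribution of $B$ then disappears (Lemma \ref{lem2}), and what remains is the integral of a positive function over $D\setminus B$ (Lemma \ref{lem3}).

In all three lemmas, $F$ is as in Theorem \ref{th1}. Consistency is preserved by rigid motions. A dilation amounts to replacing $F(t)$ by $F(\rho t)$, which affects none of the hypotheses.

\begin{lemma}\label{lem1}
Let $D$ be convex and let $G$ be consistent. Let $\Lambda$ be a line that meets the interior of $D$, let $q,q'$ be the ends of the chord $\Lambda\cap D$, and let $d(y)$ be the signed distance from $y$ to $\Lambda$. Then
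\begin{equation}\label{twopoint}
\lim_{\sigma\downarrow0}\int_{D\cap\{|d|>\sigma\}}\frac{F'(|y-q|)-F'(|y-q'|)}{d(y)}\,dy=0 .
\end{equation}
\end{lemma}

\begin{proof}
Parametrize the unit vectors $e(\psi)$ so that $e(0)$ points from $q$ to $q'$ and $d(x+te(\psi))=t\sin\psi$ for $x\in\Lambda$. For a function $A$ on the circle, a bounded compactly supported function $u$, a point $x\in\Lambda$ and $\sigma\ge0$, put
\[
J[A]=\int_0^\pi\frac{A(\psi)-A(-\psi)}{\sin\psi}\,d\psi,\qquad
u_x^\sigma(\psi)=\int_{\sigma/|\sin\psi|}^\infty u(x+te(\psi))\,dt .
\]
Polar coordinates about $x$ give $\int_{|d|>\sigma}u/d=J[u_x^\sigma]$ for $\sigma>0$. Hence, by dominated convergence,
\begin{equation}\label{pv}
\lim_{\sigma\downarrow0}\int_{|d|>\sigma}\frac{u}{d}\,dy=J[u_x^0]
\end{equation}
whenever $|u_x^\sigma(\psi)-u_x^\sigma(-\psi)|\le C|\sin\psi|$ uniformly in $\sigma$. This bound holds for $u\in C_0^\infty$ and every $x\in\Lambda$.

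Let $\rho_x(\psi)$ be the length of the intersection of $D$ with the ray from $x$ in direction $e(\psi)$. For $u=F'(|\cdot-q|)\chi_D$ we have
\[
u_q^\sigma=F(\rho_q)-F\big(\min\{\rho_q,\ \sigma/|\sin\psi|\}\big).
\]
Since $\Lambda$ meets the interior of $D$, the function $\rho_q$ is Lipschitz near $\psi=0$ and vanishes near $\psi=\pi$. So \eqref{pv} applies, and the same is true at $q'$. It thus suffices to prove
\begin{equation}\label{JJ}
J[F(\rho_q)]=J[F(\rho_{q'})].
\end{equation}

Fix $x\in\Lambda\setminus D$ and a line separating $x$ strictly from $D$. Let $\Gamma$ be the half circle of directions that point from $x$ toward this line. For small $\eps$ the line also separates $x$ from the support of the function $g_\eps$ in \eqref{moll}. Writing $L_{x,\psi}$ for the line through $x$ in direction $e(\psi)$, we obtain
\[
(g_\eps)_x^0(\psi)=\chi_\Gamma(\psi)\,G_\eps(L_{x,\psi}),\qquad F(\rho_x(\psi))=\chi_\Gamma(\psi)\,G(L_{x,\psi}).
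\]
The function $\chi_\Gamma$ is constant near $0$ and near $\pi$. The function $G$ is Lipschitz near $\Lambda$ and continuous at every line that is not a supporting line of $D$. Therefore $J[(g_\eps)_x^0]\to J[F(\rho_x)]$ by dominated convergence. By \eqref{pv}, $J[(g_\eps)_x^0]$ does not depend on $x$. So $J[F(\rho_x)]$ has the same value at all points of $\Lambda\setminus D$, on both sides of $D$.

Now let $x\to q$ in $\Lambda\setminus D$. Then $\rho_x(\psi)\to\rho_q(\psi)$, except possibly in two directions along edges of $D$. The functions $\rho_x$ are uniformly bounded, uniformly Lipschitz near $0$, and zero on a fixed neighborhood of $\pi$. Hence $J[F(\rho_x)]\to J[F(\rho_q)]$. The same argument at $q'$ proves \eqref{JJ}.
\end{proof}

For the next two lemmas, $D$ is convex and contains the closed unit disc $B$, and $\partial D$ passes through
\[
q=(b,c),\qquad q'=(b,-c),\qquad b\ge0,\quad c>0,\quad b^2+c^2=1 .
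\]
The tangents to $B$ at these points support $D$, so
\begin{equation}\label{wedge}
by_1+c|y_2|\le1\qquad(y\in D).
\end{equation}
We write $r=|y-q|$, $r'=|y-q'|$, $d=y_1-b$, and
\[
k(y)=\frac{F'(r)-F'(r')}{d},\qquad \rot=y_1\partial_2-y_2\partial_1 .
\]

\begin{lemma}\label{lem2}
If $G$ is consistent, then $\rot k$ is integrable on $D\setminus B$ and
\[
\int_{D\setminus B}\rot k\,dy=0 .
\]
\end{lemma}

\begin{proof}
Let $Q_\tau$ be the rotation by a small angle $\tau$ about the origin, and let $D_\tau=Q_\tau D$. Constants below are independent of $\tau$. The body $D_\tau$ contains $B$ and lies between the tangents to $B$ at $Q_\tau q$ and $Q_\tau q'$. These tangents are transversal to $\Lambda=\{d=0\}$, so the lengths of the vertical slices satisfy
\begin{equation}\label{slice}
\big|(D_\tau\setminus B)\cap\{d=\sigma\}\big|\le C(\sigma^2+\tau^2).
\end{equation}
In particular, the ends $q_\tau,q'_\tau$ of $\Lambda\cap D_\tau$ are within $C\tau^2$ of $q,q'$.

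Define $k_\tau$ like $k$, with $q_\tau,q'_\tau$ in place of $q,q'$. Lemma \ref{lem1} says that the principal value of $\int_{D_\tau}k_\tau$ is zero. Let $N_\tau(\sigma)$ be the integral of the numerator of $k_\tau$ over the slice $D_\tau\cap\{d=\sigma\}$. Reflection in the midpoint of the chord shows that $N_\tau(0)=0$. The function $F'$ is locally Lipschitz, and by convexity the ends of the slice are uniformly Lipschitz in $\sigma$ near $0$. Hence $|N_\tau(\sigma)|\le C|\sigma|$, and the strip $|d|\le\tau^2$ contributes $O(\tau^2)$ to the principal value.

Outside this strip we use $|k_\tau-k|\le C\tau^2/|d|$. Since $k$ is odd in $y_2$, the disc $B$ contributes nothing to the integral of $k$. Thus
\begin{equation}\label{small}
\int_{(D_\tau\setminus B)\cap\{|d|>\tau^2\}}k\,dy=O\big(\tau^2\ln(1/|\tau|)\big).
\end{equation}

Put $M=2\max_D|y|$ and $E_\tau=\{y\in D\setminus B:|d(y)|>M|\tau|\}$. The domain of integration in \eqref{small} consists of $Q_\tau E_\tau$ and a subset of $\{\tau^2<|d|\le2M|\tau|\}$. By \eqref{slice} and $|k|\le C/|d|$, this subset contributes $O(\tau^2\ln(1/|\tau|))$. We apply this to $\tau$ and $-\tau$, note that $E_{-\tau}=E_\tau$, and subtract:
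\[
\int_{E_\tau}\frac{k(Q_\tau y)-k(Q_{-\tau}y)}{2\tau}\,dy\longrightarrow0\qquad(\tau\to0).
\]
We have $|\rot k|\le C/d^2$, and $|d(Q_\sigma y)|\ge|d(y)|/2$ for $y\in E_\tau$ and $|\sigma|\le|\tau|$. So the integrand is bounded by $C/d(y)^2$. This function is integrable on $D\setminus B$, by \eqref{slice} with $\tau=0$. Dominated convergence completes the proof.
\end{proof}

\begin{lemma}\label{lem3}
Suppose that $b=0$, or that $b\le1/2$ and \eqref{H} holds. Then $\rot k>0$ at every $y\in D\setminus B$ with $y_1\ne b$ and $y_2\ne0$.
\end{lemma}

\begin{proof}
Let $v=-F''>0$. From $\rot r=(by_2-cy_1)/r$, $\rot r'=(by_2+cy_1)/r'$ and $\rot d=-y_2$ we get
\begin{equation}\label{kernel}
d^2\,\rot k=\underbrace{y_2\int_r^{r'}v(t)\,dt}_{T_1}
+\underbrace{d\,(cy_1-by_2)\frac{v(r)}{r}}_{T_2}
+\underbrace{d\,(cy_1+by_2)\frac{v(r')}{r'}}_{T_3}.
\end{equation}
This expression is even in $y_2$, so we assume $y_2>0$. Then $r'^2-r^2=4cy_2>0$, and $T_1>0$. If $b=0$, then $d=y_1$ and $T_2,T_3\ge0$, which proves the lemma in that case. From now on $0<b\le1/2$.

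We claim that $T_2\ge0$. If $d>0$ and $cy_1<by_2$, then $y_1>b$ and $y_2>c$, which contradicts \eqref{wedge}. If $d<0$ and $cy_1>by_2$, then $0<y_1<b$ and $y_2<c$, which puts $y$ in $B$. This proves the claim.

It remains to show that $T_1>|T_3|$ when $T_3<0$. In that case $d<0$ and $cy_1+by_2>0$. Write $y=\varrho(\cos a,\sin a)$ with $\varrho>1$ and $0<a<\pi$, and $(b,c)=(\cos\beta,\sin\beta)$ with $\pi/3\le\beta<\pi/2$. The two inequalities imply $\beta<a<\pi-\beta$. Hence
\[
y_2>c,\qquad 0<a-\beta<\frac\pi3,\qquad \frac{2\pi}3<a+\beta<\pi .
\]
By \eqref{wedge} we have $\varrho\cos(a-\beta)\le1$, so $\varrho<2$. The law of cosines now gives
\begin{equation}\label{ratio}
\frac{r^2}{r'^2}\le\frac{\varrho^2-\varrho+1}{\varrho^2+\varrho+1}\le\frac37<\frac49 .
\end{equation}
Since $y_2>c$, we have $|d|=b-y_1\le(by_2-cy_1)/c$. Using also $4cy_2\le r'^2$ and $b^2/c^2\le1/3$, we find
\[
|d|\,(cy_1+by_2)\le\frac{b^2y_2^2}{c}\le\frac{b^2}{4c^2}\,y_2\,r'^2\le\frac{y_2\,r'^2}{12}.
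\]
Thus $|T_3|\le y_2r'v(r')/12$. On the other hand, $r'\le\diam D$, so \eqref{H} gives $v(t)\ge v(r')(t/r')^{10}$ for $t\le r'$. By \eqref{ratio},
\[
T_1\ge y_2\,r'v(r')\,\frac{1-(2/3)^{11}}{11}>\frac{y_2\,r'v(r')}{12}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $D$ is a disc centered at the origin, then $G$ is an even function of $s$ alone. Its odd moments vanish and its even moments are constant, so $G$ is consistent. Conversely, assume that $G=\mR g$ with $g\in\msE'(\R^2)$.

\medskip\noindent\emph{Case 1. $D$ is convex.}
Let $B$ be a largest disc in $D$, normalized to be the unit disc. The origin lies in the convex hull of $\partial B\cap\partial D$, since otherwise $B$ could be moved into the interior of $D$ and enlarged. So $\sum c_jq_j=0$ for a convex combination of at most three contact points $q_j$. Let $c_1$ be the largest coefficient. Taking the scalar product with $q_1$ shows that $q_1\cdot q_j\le-1/2$ for some $j$. After a rotation, these two points are $(b,\pm c)$ with $0\le b\le1/2$.

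If $D$ is centrally symmetric, we take for $B$ the largest disc in $D$ about the center of symmetry. It has two opposite contact points, so we may take $b=0$.

In both situations Lemmas \ref{lem2} and \ref{lem3} show that $D\setminus B$ has measure zero. Hence $D=B$.

\medskip\noindent\emph{Case 2. $D$ is not convex.}
We shall reach a contradiction. The mechanism is the one behind the streaks along double tangents \cite{PCS,PUW,Wang}. We give a direct argument, which needs neither smoothness nor positive curvature.

Some supporting line touches $D$ at two or more points. Otherwise the boundary of $\conv D$ would lie in $D$, and connectedness of the complement would give $D=\conv D$. Choose coordinates so that this line is $y_2=0$ and $D\subset\{|y_1|<A,\ y_2\ge0\}$. Let $z_1<z_2$ be the smallest and largest abscissae of contact, and put $I=[-A,A]$.

Near each contact point, $D$ is the region above a $C^{1,1}$ graph. By compactness there are $\delta>0$ and a measurable $\gamma:I\to[0,\delta]$, of class $C^{1,1}$ near $z_1$ and $z_2$, such that
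\[
D\cap\{y_2<\delta\}=\{y:\ y_1\in I,\ \gamma(y_1)\le y_2<\delta\}.
\]
Let $|a|<\delta/(8A)$ and $|t|<\delta/2$. The line $y_2=t+ay_1$ meets $D$ in a set of length $\sqrt{1+a^2}\,m_a(t)$, where
\[
m_a(t)=|\{z\in I:\gamma(z)-az\le t\}| .
\]
Take $\zeta\in C_0^\infty(-\delta/2,\delta/2)$ with $\zeta\ge0$ and $\zeta=1$ on $[-\delta/4,\delta/4]$. Put $\Psi(m)=F'(0)m-F(m)$, so that $\Psi(\ell)=\mR\tilde g$ with $\tilde g=F'(0)\chi_D-g$. Then
\[
\int\Psi\big(\sqrt{1+a^2}\,m_a(t)\big)\zeta(t)\,dt=\sqrt{1+a^2}\,\big\langle\tilde g,\ \zeta(y_2-ay_1)\big\rangle
\]
is a smooth function of $a$. It differs by $O(a^2)$ from $\Theta(a)=\int\Psi(m_a)\zeta\,dt$. Therefore
\begin{equation}\label{second}
\Delta_h\Theta:=\Theta(h)+\Theta(-h)-2\Theta(0)=O(h^2).
\end{equation}

Let $\kappa>0$ be the minimum of $\Psi''$ on $[0,2A]$. On this interval
\[
\Psi(m)=\frac\kappa2m^2+\int_0^{2A}(\Psi''(\sigma)-\kappa)\,(m-\sigma)_+\,d\sigma .
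\]
Put $Z(t)=\int_t^\infty\zeta$ and $u_a(z)=Z(\gamma(z)-az)$. The second derivative of $u_a(z)$ in $a$ is bounded uniformly in $z$. By Fubini's theorem,
\[
\int m_a^2\,\zeta\,dt=\iint_{I\times I}\min\{u_a(z),u_a(z')\}\,dz\,dz',\qquad
\int(m_a-\sigma)_+\zeta\,dt=\min_{S\subset I,\ |S|=\sigma}\int_{I\setminus S}u_a\,dz .
\]
In the second formula, the minimum is attained by a set $S$ lying between $\{\gamma-az<t\}$ and $\{\gamma-az\le t\}$ for some $t$. A minimum of functions whose second derivatives are at most $C$ satisfies $\Delta_h\le Ch^2$.

For some pairs $(z,z')$ we have an exact formula. If $\gamma(z),\gamma(z')\le\delta/8$, only the part of $Z$ with slope $-1$ is involved, and for small $h>0$
\[
\Delta_h\min\{u_a(z),u_a(z')\}=-\big(h|z-z'|-|\gamma(z)-\gamma(z')|\big)_+ .
\]
With $I_1=[z_1-\eps,z_1]$, $I_2=[z_2,z_2+\eps]$ and a small fixed $\eps$, we conclude that
\begin{equation}\label{gain}
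\Delta_h\Theta\le Ch^2-\frac\kappa2\iint_{I_1\times I_2}\big(h|z-z'|-|\gamma(z)-\gamma(z')|\big)_+dz\,dz' .
\end{equation}

Since $\gamma\ge0$ is $C^{1,1}$ near its zeros $z_i$, Taylor's formula gives Glaeser's inequality $|\gamma'|^2\le C\gamma$ on $I_1\cup I_2$. Also $\gamma>0$ at the outer end of each $I_i$, so $\gamma$ takes on $I_i$ all values in some fixed interval $[0,t_0]$.

Let $w=h(z_2-z_1)/2$, and let $j$ be an integer with $1\le j\le t_0/w$. The integral of $|\gamma'|$ over the set $\{z\in I_i:(j-1)w<\gamma(z)<jw\}$ is at least $w$. So this set has measure at least $\sqrt{w/(Cj)}$. On the product of the two sets with the same $j$, the integrand in \eqref{gain} is at least $w$. Summing over $j$, the double integral is at least $\sum_jw^2/(Cj)\ge c_0h^2\ln(1/h)$ with $c_0>0$. This contradicts \eqref{second}.
\end{proof}

We now turn to the removal of the artifact in the model \eqref{sinh}, with $F_0=0$. As in \cite{PHS,Wang}, the region $D$ is taken as known; in practice it is obtained by segmentation. We measure inconsistency by the seminorms
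\[
\Def_N(P)=\sum_{k=0}^N\operatorname{dist}_{L^1(-\pi,\pi)}(M_kP,\ \mathcal P_k),
\]
which vanish on consistent sinograms.

\begin{theorem}\label{th2}
Let $D$ satisfy A1 and let $\lambda_0>0$. Consider data $P=\mR f+F_\lambda(\ell)$ and $\tilde P=\mR\tilde f+F_{\tilde\lambda}(\ell)$, with $\lambda,\tilde\lambda\in[0,\lambda_0]$ and arbitrary $f,\tilde f\in\msE'(\R^2)$.
\begin{enumerate}
\item[(i)] If $D$ is not a disc, there are $N$ and $C$, depending only on $D$ and $\lambda_0$, such that
\begin{equation}\label{stab}
|\lambda^2-\tilde\lambda^2|\le C\Def_N(P-\tilde P).
\end{equation}
In particular, $P=\tilde P$ implies $\lambda=\tilde\lambda$ and $f=\tilde f$.
\item[(ii)] If $D$ is a disc, then for all $f,\lambda,\tilde\lambda$ there is an $\tilde f$, equal to $f$ outside $D$, with $\tilde P=P$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $F_\nu(t)$ is smooth in $(\nu^2,t)$. Let $\Phi_\nu=\partial F_\nu/\partial(\nu^2)$. From $F_\nu''(t)=\nu^2/\sinh^2\nu t-t^{-2}$ we get $\Phi_\nu''(t)=-W(\nu t)$, where
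\[
W(x)=\frac{x\cosh x-\sinh x}{\sinh^3x}=\frac{\int_0^xu\sinh u\,du}{\int_0^x3\sinh^2u\cosh u\,du},\qquad W(0)=\frac13 .
\]
The ratio of the two integrands is $u/(3\sinh u\cosh u)$, which is positive and decreasing. So $W$ is positive and decreasing. Now
\[
F_\lambda-F_{\tilde\lambda}=(\lambda^2-\tilde\lambda^2)\,F_{\lambda,\tilde\lambda},\qquad
F_{\lambda,\tilde\lambda}=\int_0^1\Phi_{\sqrt{\sigma\lambda^2+(1-\sigma)\tilde\lambda^2}}\;d\sigma .
\]
Each $F_{\lambda,\tilde\lambda}$, including those with $\lambda=\tilde\lambda$, vanishes at $0$, has negative second derivative and satisfies \eqref{H}.

If $D$ is not a disc, Theorem \ref{th1} and the Helgason--Ludwig theorem give, for each pair $(\lambda,\tilde\lambda)$, an $N$ with $\Def_N(F_{\lambda,\tilde\lambda}(\ell))>0$. This quantity is continuous in $(\lambda,\tilde\lambda)$ and nondecreasing in $N$. By compactness of $[0,\lambda_0]^2$, it has a positive lower bound for a single $N$. Since
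\[
\Def_N(P-\tilde P)=|\lambda^2-\tilde\lambda^2|\,\Def_N\big(F_{\lambda,\tilde\lambda}(\ell)\big),
\]
we obtain \eqref{stab}. The uniqueness of $f$ follows from the injectivity of $\mR$.

If $D$ is a disc, then $F_\lambda(\ell)-F_{\tilde\lambda}(\ell)=\mR g$ with $g$ supported in $D$, by Theorem \ref{th1} and Proposition \ref{prop2}. Take $\tilde f=f+g$.
\end{proof}

\section{Other Sources of Consistent Data}

Theorem \ref{th1} concerns a homogeneous metal. An object made of one material with variable density $f$ has attenuation $\mu(E)f(x)$, and its data are $P=F(\mR f)$. Such data are consistent whenever $f$ is radial. The next theorem shows that the converse fails, and that it can fail for all spectra at once. The construction uses the substitution $s\mapsto s-c/s$ of Cauchy, Schl\"omilch and Boole \cite{Boole}.

\begin{theorem}\label{th3}
There is a nonnegative $f\in C_0^\infty(\R^2)$, not radial about any point, such that $\Phi(\mR f)$ is consistent for every smooth function $\Phi$ with $\Phi(0)=0$.
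\end{theorem}

\begin{proof}
Let $\mathcal Q=\theta_1^2+2\theta_2^2$ and $w(\varphi,s)=s-\mathcal Q/s$. Let $\psi$ be a smooth even function supported in $[-1,1]$. Then $\psi(w)$ is a smooth even sinogram, supported in $1/2\le|s|\le2$. We claim that it is consistent.

For fixed $\varphi$, the function $w$ maps each of the half-lines $s>0$ and $s<0$ increasingly onto $\R$. The inverse maps $s_\pm(t)$ are the roots of $s^2-ts-\mathcal Q$. Hence
\[
M_k[\psi(w)]=\frac1{k+1}\int\psi(t)\,\frac{\partial}{\partial t}\big(s_+^{k+1}+s_-^{k+1}\big)\,dt .
\]
The power sum is a polynomial in $s_++s_-=t$ and $-s_+s_-=\mathcal Q$. Its derivative in $t$ is a linear combination of the monomials $t^{k-2j}\mathcal Q^j$ with $2j\le k$. For odd $k$ the integral therefore vanishes. For even $k$ it is a linear combination of the functions $\mathcal Q^j|\theta|^{k-2j}\in\mathcal P_k$. This proves the claim.

Fix a nonzero $\psi_0$ of this kind, and write $\psi_0(w)=\mR f_1$ with $f_1\in C_0^\infty$ supported in $|x|\le2$. Let $\omega$ be smooth, positive on $(3,4)$, zero elsewhere and of integral one. Put
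\[
f_0(x)=\frac1\pi\int_0^\infty\frac{\omega\big(\sqrt{|x|^2+u^2}\big)}{\sqrt{|x|^2+u^2}}\,du .
\]
This function is smooth and radial, positive for $|x|<4$ and zero for $|x|\ge4$. Integration in polar coordinates gives $\mR f_0=\int_{|s|}^\infty\omega$, which equals $1$ for $|s|\le3$.

For small $\eps>0$, the function $f=f_0+\eps f_1$ is nonnegative and its support is the disc $|x|\le4$. It is not radial, because $\mR f$ depends on $\varphi$. Finally,
\[
\Phi(\mR f)=\Phi(\mR f_0)+\psi(w),\qquad\psi=\Phi(1+\eps\psi_0)-\Phi(1).
\]
The first term is an even function of $s$ alone, so it is consistent. The second is consistent by the claim.
\end{proof}

\section{Remark on MAR and Discussion}

Theorem \ref{th2} justifies a correction procedure that assumes nothing about the tissue beyond compact support and independence of the energy. Suppose that $D$ is not a disc and that we measure $P+n$, where the noise $n$ is integrable and supported in a fixed range of $s$. Choose $\lambda^\natural\in[0,\lambda_0]$ to minimize
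\[
\Def_N\big(P+n-F_{\lambda^\natural}(\ell)\big).
\]
By \eqref{stab} and the triangle inequality,
\[
|(\lambda^\natural)^2-\lambda^2|\le2C\Def_N(n)\le C'\|n\|_{L^1}.
\]
Without noise, filtered backprojection of $P-F_{\lambda^\natural}(\ell)$ returns $f$ exactly. The procedure needs no streak, so it applies to a single smooth convex implant. The constants $N$ and $C$ come from compactness and are not explicit. Theorem \ref{th3} marks a limit of such methods: for an inhomogeneous object, lack of symmetry does not guarantee that consistency conditions detect any hardening.

We do not know whether \eqref{H} can be removed from Theorem \ref{th1}. For physical data, a counterexample would have to be convex, not centrally symmetric, and so opaque that $P>10$ on some rays. Exceptional sizes would also be isolated. To see this, fix any spectrum and a convex $D$ that is not a disc. By Proposition \ref{prop1}(b) and Theorem \ref{th1}, $F(\rho\ell)$ violates some moment condition for small $\rho>0$. The Fourier coefficients of the moments are real analytic in $\rho$. Hence the dilates $\rho D$ have consistent data for at most a discrete set of $\rho$.

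Regions with cavities are not covered, and they must be excluded from Theorem \ref{th1} as stated, since a concentric annulus has consistent data. Whether every consistent region with cavities is radial remains open. We have also not treated non-convex regions with corners, or the recovery of $D$ itself when the tissue is arbitrary.

\begin{thebibliography}{99}
\bibitem{Abd} S. Abdurahman et al., Beam hardening correction using cone beam consistency conditions, IEEE Trans. Med. Imaging 37 (2018).
\bibitem{Bay} T. Bayaraa et al., A two-stage approach for beam hardening artifact reduction in low-dose dental CBCT, arXiv:2010.03778.
\bibitem{Boole} G. Boole, On the comparison of transcendents, with certain applications to the theory of definite integrals, Philos. Trans. Roy. Soc. London 147 (1857), 745--803.
\bibitem{DS} R. Dutta and S. K. Sahoo, Symmetry from sectional integrals for convex domains, arXiv:1812.04389.
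\bibitem{HSSW} C. Hamaker, K. T. Smith, D. C. Solmon and S. L. Wagner, The divergent beam X-ray transform, Rocky Mountain J. Math. 10 (1980), 253--283.
\bibitem{Hel} S. Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.
\bibitem{IP} J. Ilmavirta and G. P. Paternain, Functions of constant geodesic X-ray transform, arXiv:1812.03515.
\bibitem{Kat} A. Katsevich, Analysis of beam hardening streaks in tomography, arXiv:2505.03095.
\bibitem{Noo} F. Noo, M. Defrise, R. Clackdoyle and H. Kudo, Image reconstruction from fan-beam projections on less than a short scan, Phys. Med. Biol. 47 (2002), 2525--2546.
\bibitem{PUW} B. Palacios, G. Uhlmann and Y. Wang, Quantitative analysis of metal artifacts in X-ray tomography, SIAM J. Math. Anal. 50 (2018), 4914--4936.
\bibitem{PCS} H. S. Park, J. K. Choi and J. K. Seo, Characterization of metal artifacts in X-ray computed tomography, Comm. Pure Appl. Math. 70 (2017), 2191--2217; arXiv:1406.0318.
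\bibitem{PHS} H. S. Park, D. Hwang and J. K. Seo, Metal artifact reduction for polychromatic X-ray CT based on a beam-hardening corrector, IEEE Trans. Med. Imaging 35 (2016), 480--487.
\bibitem{RK} A. G. Ramm and A. I. Katsevich, \emph{The Radon Transform and Local Tomography}, CRC Press, 1996.
\bibitem{Ser} J. Serrin, A symmetry problem in potential theory, Arch. Rational Mech. Anal. 43 (1971), 304--318.
\bibitem{Tang} S. Tang et al., Data consistency condition-based beam-hardening correction, Opt. Eng. 50 (2011).
\bibitem{Wang} Y. Wang, Identification of nonlinear beam-hardening effects in X-ray tomography, arXiv:2304.05320.
\bibitem{WZ} Y. Wang and Y. Zou, Streak artifacts from non-convex metal objects in X-ray tomography, arXiv:2002.12210.
\bibitem{WK} J. W. Webber and A. Katsevich, Microlocal analysis of non-linear artifacts in cone beam CT, arXiv:2608.19233.
\end{thebibliography}

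\end{document}
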